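\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Hei}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
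\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\gmod}{\mathfrak g^{0,\mathrm{mod}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Parallelisms for $2$-nondegenerate CR structures]{On absolute parallelisms for $2$-nondegenerate CR structures of hypersurface type and normal charts on Levi leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sykes and Zelenko associated a canonical absolute parallelism with a real-analytic, $2$-nondegenerate CR structure of hypersurface type, near any regular frame whose modified symbol has a finite-dimensional Tanaka prolongation. They deduced that the dimension of this prolongation bounds the dimension of the symmetry algebra. We give a short proof of their theorem in which the tower of geometric prolongations is replaced by a single normal form. A triangular system of equations selects a family of jets of Darboux charts on the Levi leaf space, and the parallelism is a projection of the tautological form on this family. The proof uses no structure functions, and it needs neither real-analyticity nor the regularity of the frame.
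\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a smooth manifold of dimension $2n+1$. A \emph{CR structure of hypersurface type} on $M$ is an involutive subbundle $H\subset\C TM$ of rank $n$ with $H\cap\overline H=0$. Its \emph{Levi kernel} $K\subset H$ is the kernel of the Hermitian form $(X,Y)\mapsto \frac i2[X,\overline Y] \bmod H\oplus\overline H$. We assume throughout that $K$ has constant positive rank. Every $w\in\overline K_p$ then defines a linear map
\begin{equation}\label{eq:ad}
\ad_w:H_p/K_p\to\overline H_p/\overline K_p,\qquad X_p\mapsto[W,X]_p \bmod H_p+\overline K_p,
\end{equation}
where $X$ is a section of $H$ and $W$ is a section of $\overline K$ extending $w$. The structure is \emph{$2$-nondegenerate} if $\ad_w\neq0$ for every nonzero $w$.

For $K=0$ the local equivalence problem was settled by Cartan \cite{Cartan}, Tanaka \cite{Tanaka62}, and Chern and Moser \cite{CM}. Absolute parallelisms for $2$-nondegenerate structures were found in dimension $5$ by Isaev and Zaitsev \cite{IZ}, Medori and Spiro \cite{MS}, and Merker and Pocchiola \cite{MP}. Porter and Zelenko \cite{PZ} treated all dimensions under the assumption that the CR symbol is a Lie algebra.

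Sykes and Zelenko \cite{SZ} dispensed with that assumption. They regard the bundle of adapted frames as a bundle over the leaf space of the Levi foliation, which is a contact manifold. The tangent spaces to its fibers give subspaces of the conformal symplectic algebra, and these define the \emph{modified symbols}. Their main result \cite[Theorem 4.7]{SZ} provides a canonical parallelism on a bundle whose dimension is that of the Tanaka prolongation of a modified symbol, together with the resulting bound on symmetries.

A modified symbol varies with the frame and need not be closed under brackets, so Tanaka's theorem \cite{Tanaka70} does not apply to it. The proof in \cite[Section 9]{SZ} reworks the version of Tanaka's procedure given in \cite{Zelenko}. It builds a tower of bundles of graded horizontal subspaces. Each level requires new soldering forms, a structure function, its transformation law under a Spencer operator, and an identification of the varying symbols. Two levels are written out there, and the others are obtained by adapting \cite{Zelenko}. We know of no other proof. The related constructions of Alekseevsky and David \cite{AD} for constant symbols, of Doubrov and Zelenko \cite{DZ} for quasi-principal bundles, and of Hong and Hwang \cite{HH} for varying Lie algebras also proceed through such towers.

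The proof given here starts from the fact that a contact manifold has no local invariants. Each Darboux chart carries a standard frame field, and the deviation of this field from the bundle of adapted frames is a vector-valued function $E$. If the chart is changed by the flow of a contact vector field $X$ of weight $j$, then the first change in $E$ occurs in weight $j$. This change is linear in $X$, and it vanishes exactly when $X$ belongs to the $j$th prolongation of the modified symbol (Lemmas \ref{lem:prol} and \ref{lem:key}). Normalizing finitely many Taylor coefficients of $E$ therefore leaves a family of jets of charts of the required dimension. The tautological form on jets gives the parallelism. Because the normalization only has to satisfy an open transversality condition, the constant rank hypothesis of \cite{SZ} on the prolongations is not needed.

The ingredients have well-known sources. Normalization weight by weight is the method of Chern and Moser \cite{CM}. An intrinsic version appears in \cite{Zaitsev}, and normal forms for defining equations of $2$-nondegenerate hypersurfaces are studied in \cite{KK,GKS}. Restricting a Maurer--Cartan form to normalized jets is the method of moving frames in the form given in \cite{FO,OP}. For tautological forms on jet bundles and their weighted analogues see \cite{GS,Morimoto}. Kruglikov \cite{Kruglikov} used weighted jets to bound symmetry algebras by Tanaka prolongations, and the description of prolongations of subalgebras by horizontal derivatives of contact fields is used in \cite{OW}. Our contribution is to apply these ideas to the function $E$.

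Section \ref{sec:symbols} recalls the setting of \cite{SZ} in real terms and states the theorem (Theorem \ref{thm:main}). Section \ref{sec:charts} collects elementary facts on jets of Darboux charts, and Section \ref{sec:proof} contains the proof. Section \ref{sec:converse}, which the theorem does not depend on, shows that for the recoverable structures of \cite{SZ} all equivalences of the parallelisms come from CR maps.

\section{The Levi leaf space and modified CR symbols}\label{sec:symbols}

The notions in this section are due to Sykes and Zelenko \cite[Sections 2--4]{SZ}. Let $H$ be a $2$-nondegenerate CR structure of hypersurface type on $M$. The real part of $K\oplus\overline K$ is the Cauchy characteristic distribution of the real part of $H\oplus\overline H$. Hence it is involutive. After shrinking $M$, its leaves are the fibers of a submersion $\pi:M\to\cN$, and $\cN$ carries a contact distribution $\cD$ with $\C\cD=\pi_*(H\oplus\overline H)$. For $p\in M$ put
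\[
\Lambda(p):=\pi_*H_p\cong H_p/K_p,\qquad \fk(p):=\{\ad_w\mid w\in\overline K_p\}\subset\Hom\bigl(\Lambda(p),\overline{\Lambda(p)}\bigr).
\]
Then $\C\cD_{\pi(p)}=\Lambda(p)\oplus\overline{\Lambda(p)}$ and $\pi_*^{-1}\Lambda(p)=H_p+\overline K_p$. The \emph{CR symbol} at $p$ is the pair $(\Lambda(p),\fk(p))$, taken up to conformal symplectic isomorphisms of $\cD_{\pi(p)}$.

Let $\fn=\fn_{-2}\oplus\fn_{-1}$ be the real Heisenberg algebra of dimension $\dim\cN$. Let $G=CSp(\fn_{-1})$ be its group of graded automorphisms and $\csp$ the Lie algebra of $G$. The conformal symplectic isomorphisms $\fn_{-1}\to\cD_\gamma$, $\gamma\in\cN$, are called \emph{frames}. They form a principal $G$-bundle $F\to\cN$.

Suppose that $H$ has \emph{constant symbol} $\fg^0$, represented by a pair $(\Lambda_0,\fk_0)$ on $\fn_{-1}$. Then
\[
\Re P^0:=\{(p,f)\mid p\in M,\ f\in F_{\pi(p)},\ f\text{ carries }(\Lambda_0,\fk_0)\text{ to }(\Lambda(p),\fk(p))\}
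\]
is a principal bundle over $M$, whose structure group is the stabilizer of $(\Lambda_0,\fk_0)$ in $G$. In particular, $\Re P^0\to\cN$ is a submersion. Define $\iota:\Re P^0\to F$ by $\iota(p,f)=f$.

We call a diffeomorphism of CR manifolds a \emph{weak equivalence} if it preserves the bundle $H+\overline K$. Every CR diffeomorphism is a weak equivalence.

\begin{lemma}\label{lem:imm}
The map $\Lambda$ from $M$ to the Grassmann bundle of $\C\cD$ and the map $\iota$ are immersions. A weak equivalence $\Phi$ descends locally to a contactomorphism $\Phi_\cN$ of leaf spaces, and it lifts to the bundles $\Re P^0$ by $\Phi_P(p,f)=(\Phi(p),(\Phi_\cN)_*f)$.
\end{lemma}

\begin{proof}
Let $v$ be a section of $K$ and $X$ a section of $H$. The derivative of $p\mapsto\pi_*X_p$ along the field $v+\bar v$, which is tangent to the leaves, is $\pi_*[v+\bar v,X]$. Since $[v,X]$ is a section of $H$, we get
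\begin{equation}\label{eq:dLambda}
d\Lambda(v+\bar v)=\ad_{\bar v}.
\end{equation}
A vector in the kernel of $d\Lambda$ is tangent to a leaf, so it vanishes by \eqref{eq:dLambda} and $2$-nondegeneracy. If a tangent vector $(\dot p,\dot f)$ to $\Re P^0$ has $\dot f=0$, then the relation $\Lambda(p)=f\Lambda_0$ gives $d\Lambda(\dot p)=0$, and so $\dot p=0$.

A weak equivalence preserves the sum $H\oplus\overline H$ and the intersection $K\oplus\overline K$ of $H+\overline K$ and its conjugate. So it descends to a contactomorphism, which respects $\Lambda$. It also respects $\fk$, because by \eqref{eq:dLambda} the space $\fk(p)$ is the image under $d\Lambda$ of the tangent space to the leaf.
\end{proof}

The action of $G$ identifies the tangent spaces to the fibers of $F$ with $\csp$ by $\dot f\mapsto f^{-1}\dot f$. For $\psi\in\Re P^0$, let $\fa(\psi)\subset\csp$ be the image under $\iota_*$ of the tangent space at $\psi$ to the fiber of $\Re P^0\to\cN$. By Lemma \ref{lem:imm} it depends smoothly on $\psi$, and
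\begin{equation}\label{eq:dim}
\dim\Re P^0=\dim\fn+\dim\fa(\psi).
\end{equation}

\begin{definition}
The \emph{modified CR symbol} at $\psi$ is $\gmod(\psi):=\C\otimes(\fn\oplus\fa(\psi))$.
\end{definition}

The \emph{Tanaka prolongation} $\fu(\fa)=\bigoplus_{j\geq-2}\fu_j$ of an arbitrary subspace $\fa\subset\csp$ is defined by $\fu_{-2}=\fn_{-2}$, $\fu_{-1}=\fn_{-1}$, $\fu_0=\fa$, and, for $j\ge1$,
\begin{equation}\label{eq:prol}
\fu_j=\Bigl\{A\in\bigoplus_{i<0}\Hom(\fn_i,\fu_{i+j})\Bigm| A[y,z]=[Ay,z]+[y,Az]\ \ \forall\,y,z\in\fn\Bigr\}.
\end{equation}
Here $[A,y]=-[y,A]=Ay$ for $A$ of nonnegative degree. The same equations over $\C$ define $\fu(\gmod(\psi))$, which is therefore the complexification of $\fu(\fa(\psi))$.

\begin{remark}
In \cite{SZ} the data are real-analytic. The definitions above are made there over a complexification of $M$ and produce a complex bundle $P^0$, with $\Lambda$, $\fk$ and their conjugates denoted by $\fg_{-1,\pm1}$ and $\fg_{0,\pm2}$. The bundle $\Re P^0$ is the fixed point set of the conjugation on $P^0$. At its points the tangent spaces to $P^0$, and to the fibers of $P^0$ over the leaf space, are the complexifications of the real ones. So the two definitions of $\gmod(\psi)$ agree for $\psi\in\Re P^0$. For the same reason $\Re P^0$ projects onto an open subset of $M$, so near the projection of $\psi$ it does not matter whether constancy of the symbol is understood over $\mathbb R$ or over $\C$.
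\end{remark}

The following is \cite[Theorem 4.7]{SZ} without two of its hypotheses, namely real-analyticity and the local constancy near $\psi_0$ of the dimensions of the components of $\fu(\gmod(\psi))$.

\begin{theorem}\label{thm:main}
Let $\fg^0$ be a CR symbol, and let $\gmod$ be a modified CR symbol for which $d:=\dim_\C\fu(\gmod)$ is finite. Let $H$ be a smooth $2$-nondegenerate CR structure of hypersurface type on $M$ with constant symbol $\fg^0$, and let $\psi_0=(p_0,f_0)\in\Re P^0$ satisfy $\gmod(\psi_0)=\gmod$.
\begin{enumerate}
\item There are a neighborhood $\cO$ of $\psi_0$ in $\Re P^0$, a fiber bundle $B\to\cO$ with $\dim B=d$, and an absolute parallelism $\omega$ on $B$. They are canonical in the following sense. Once finitely many linear complements depending only on $\gmod$ are fixed, the triple $(\cO,B,\omega)$ is determined by $H$, and weak equivalences, in particular CR diffeomorphisms, lift functorially to isomorphisms of these triples.
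\item The algebra of germs at $p_0$ of infinitesimal symmetries of $H$ has real dimension at most $d$. If $(M,H)$ is connected and real-analytic, the same bound holds for its algebra of real-analytic infinitesimal symmetries.
\end{enumerate}
\end{theorem}

\section{Weighted jets of Darboux charts}\label{sec:charts}

This section involves only the contact manifold $\cN$.

\subsection{Contact vector fields on the Heisenberg group}
Let $\Hei$ be the Heisenberg group, with exponential coordinates $(x,t)\in\fn_{-1}\oplus\fn_{-2}$ and left translations $L_h$. Its left-invariant contact form is $\alpha=dt-\frac12\sigma(x,dx)$, where $\sigma$ is the symplectic form given by the bracket of $\fn$. The group $G$ acts on $\Hei$ by contact automorphisms. Let $Z_b$ be the left-invariant fields with $\alpha(Z_b)=0$ and $Z_bx_a=\delta_{ab}$.

Give each $x_a$ weight $1$ and $t$ weight $2$. Then $\alpha$ has weight $2$ and $Z_b$ has weight $-1$. For a germ at $0$ of a function or vector field, the subscript $[j]$ denotes the part of weight $j$ of its Taylor series. The symbol $O(j)$ denotes a germ whose parts of weight less than $j$ vanish. Since $\alpha$ is homogeneous, the homogeneous parts of a contact vector field are contact.

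Let $\fc_j$ be the finite-dimensional space of polynomial contact vector fields of weight $j$, and equip $\fc=\bigoplus_{j\geq-2}\fc_j$ with the bracket $[X,Y]=YX-XY$. We use the classical description of this algebra (\cite[\S6]{Tanaka70}, \cite[\S2]{Yamaguchi}):
\begin{quote}
\emph{The space $\fc_{-2}\oplus\fc_{-1}\cong\fn$ consists of the right-invariant fields, $\fc_0\cong\csp$ consists of the generators of the action of $G$, and the maps $X\mapsto[X,\cdot\,]|_\fn$, for $X$ of positive weight, identify $\fc$ with $\fu(\csp)$.}
\end{quote}
By \eqref{eq:prol}, the prolongation of a subspace $\fa\subset\fc_0$ is thus given by
\begin{equation}\label{eq:prol2}
\fu_j=\{X\in\fc_j\mid[X,\fn_{-1}]\subset\fu_{j-1}\},\qquad j\geq1.
\end{equation}
The condition $[X,\fn_{-2}]\subset\fu_{j-2}$ is omitted because it follows from the Jacobi identity.

For a local contactomorphism $k$ of $\Hei$, the matrix $k':=(Z_b(x_a\circ k))$ represents $k_*$ on the contact planes, so it takes values in $G$. Differentiating along a flow shows that for a contact field $X$ the matrix
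\[
X':=(Z_bXx_a)
\]
takes values in $\fc_0$. If $X\in\fc_j$, then $X'$ is a homogeneous polynomial of weight $j$. If $X\in\fc_0$, then $X'$ is the constant $X$.

\begin{lemma}\label{lem:prol}
For any subspace $\fa\subset\fc_0$ and any $j\geq0$, the space $\fu_j$ consists of those $X\in\fc_j$ for which $X'$ takes all its values in $\fa$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. A right-invariant field $y\in\fn_{-1}$ commutes with every $Z_b$, and the functions $yx_a$ are constant. Hence $[X,y]'=y(X')$. For $j\ge1$ the function $X'\bmod\fa$ vanishes at $0$. Since $\fn_{-1}$ generates $\fn$, this function is zero if and only if every $y\in\fn_{-1}$ annihilates it. By induction this means $[X,\fn_{-1}]\subset\fu_{j-1}$, which is \eqref{eq:prol2}.
\end{proof}

\subsection{The isotropy group}
Let $\Gamma$ be the group of germs of contactomorphisms of $\Hei$ fixing $0$. Each $k\in\Gamma$ preserves the plane $dt=0$ at the origin, so $t\circ k=O(2)$. For $j\geq1$ let
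\[
\Gamma_j:=\{k\in\Gamma\mid x\circ k=x+O(j+1),\ t\circ k=t+O(j+2)\}.
\]
The \emph{leading term} of $k\in\Gamma_j$ is the vector field $X$ of weight $j$ with $Xx=(x\circ k)_{[j+1]}$ and $Xt=(t\circ k)_{[j+2]}$. As $k^*$ is multiplicative, on Taylor series of functions we have
\begin{equation}\label{eq:lead}
k^*=1+X+(\text{terms that raise weight by more than }j).
\end{equation}
The same then holds on forms and vector fields, with the Lie derivative along $X$ in place of $X$. In particular, for a vector field $Y=O(i)$,
\begin{equation}\label{eq:lead2}
k^*Y=Y-[X,Y]+O(i+j+1),\qquad\text{and}\qquad k'=1+X'+O(j+1).
\end{equation}

\begin{lemma}\label{lem:factor}
The leading term is a homomorphism from $\Gamma_j$ onto $\fc_j$ with kernel $\Gamma_{j+1}$, and it sends the time-one flow $\exp X$ of $X\in\fc_j$ to $X$. For each $r\geq1$, every coset in $\Gamma/\Gamma_{r+1}$ has a unique representative
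\[
g\circ\exp X_1\circ\dots\circ\exp X_r,\qquad g\in G,\quad X_j\in\fc_j.
\]
\end{lemma}

\begin{proof}
Write $k^*\alpha=\mu\alpha$. If $k\in\Gamma_j$, the part of weight $j+2$ of this equation says that the Lie derivative of $\alpha$ along $X$ is $\mu_{[j]}\alpha$. So $X\in\fc_j$. The rest of the first assertion follows from \eqref{eq:lead} and the identity $(\exp X)^*=e^X$ on Taylor series.

For arbitrary $k\in\Gamma$, the lowest parts $(x\circ k)_{[1]}$ and $(t\circ k)_{[2]}$ define an invertible map $g(x,t)=(Ax,ct+q(x))$, with $q$ quadratic and $g^*\alpha=\mu(0)\alpha$. Thus $c=\mu(0)$ and $2\,dq=\sigma(Ax,A\,dx)-c\,\sigma(x,dx)$. The left side is symmetric in $(x,dx)$ and the right side is skew, so both vanish. Hence $g\in G$ and $k\in g\Gamma_1$, and no other element of $G$ has this property. Now split off $\exp X_1,\dots,\exp X_r$ in turn.
\end{proof}

\subsection{Jets of charts and the tautological form}
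A \emph{chart} is the germ at $0$ of a local contactomorphism $\varphi$ from $\Hei$ to $\cN$, and $\varphi(0)$ is its \emph{center}. The vectors $\varphi_*Z_b(h)$ define a frame $D\varphi(h)\in F_{\varphi(h)}$. For $k\in\Gamma$ the chain rule reads
\begin{equation}\label{eq:chain}
D(\varphi\circ k)(h)=D\varphi(k(h))\cdot k'(h).
\end{equation}
The \emph{$r$-jet} of $\varphi$ is the class $[\varphi]=\varphi\circ\Gamma_{r+1}$. Let $F^r$ be the set of all $r$-jets.

By Darboux's theorem, $\cN$ is covered by the images of contactomorphisms $\kappa$ defined on open subsets of $\Hei$. Fix one of them. Each frame over its image is uniquely of the form $f=D\kappa(h)\cdot g$, and we put $\varphi_f:=\kappa\circ L_h\circ g$, so that $D\varphi_f(0)=f$. By Lemma \ref{lem:factor}, each jet $[\varphi]$ with $D\varphi(0)=f$ has a unique representative
\begin{equation}\label{eq:coord}
\varphi_f\circ\exp X_1\circ\dots\circ\exp X_r,\qquad X_j\in\fc_j.
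\end{equation}
We take $(f,X_1,\dots,X_r)$ as coordinates on $F^r$. The $X_j$ are polynomials in the Taylor coefficients of $\varphi_f^{-1}\circ\varphi$, so a change of $\kappa$ is a smooth change of coordinates.

The \emph{velocity} of a smooth family of charts $\varphi_s$ is the germ of a contact vector field
\[
V(\varphi_s):=\frac{d}{ds}\Big|_{s=0}\varphi_0^{-1}\circ\varphi_s.
\]
For a smooth family $k_s$ in $\Gamma$, the chain rule gives
\begin{equation}\label{eq:product}
V(\varphi_s\circ k_s)=k_0^*V(\varphi_s)+V(k_s).
\end{equation}
If the $k_s$ lie in $\Gamma_j$ and have leading terms $X(s)$, then $V(k_s)=\dot X(0)+O(j+1)$ by Lemma \ref{lem:factor}.

\begin{lemma}\label{lem:theta}
For $-2\le j\leq r-2$, the formula $\theta_j:=V(\varphi_s)_{[j]}$ defines a $\fc_j$-valued $1$-form on $F^r$ that is preserved by contactomorphisms of $\cN$. On a tangent vector $(\dot f,\dot X_1,\dots,\dot X_r)$ at $[\varphi]$ these forms have the following properties.
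\begin{enumerate}
\item[(a)] The element $\theta_{-2}+\theta_{-1}$ of $\fn=T_0\Hei$ is mapped by $\varphi_*$ to the velocity of the center.
\item[(b)] If the velocity of the center is zero, then $\theta_0=f^{-1}\dot f$.
\item[(c)] If $j\geq 1$, $\dot f=0$, and $\dot X_i=0$ for all $i<j$, then $\theta_j=\dot X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vector field is $O(-2)$. So by \eqref{eq:lead2} and \eqref{eq:product}, composing $\varphi_s$ with a family in $\Gamma_{r+1}$ changes $V(\varphi_s)$ by $O(r-1)$. We may therefore compute $\theta_j$ on the representatives \eqref{eq:coord}, where it is smooth and linear in the tangent vector. Composing $\varphi_s$ on the left with a fixed contactomorphism does not change $V(\varphi_s)$.

Property (a) holds because fields of nonnegative weight vanish at $0$. For (b) and (c), apply \eqref{eq:product} to the factors of \eqref{eq:coord}. By \eqref{eq:lead2}, pulling back by an element of $\Gamma_1$ does not change the lowest part of a vector field. Hence $V=g^{-1}\dot g+O(1)$ in case (b), and $V=\dot X_j+O(j+1)$ in case (c).
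\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\fa:=\fa(\psi_0)$, which is the real part of the degree zero component of $\gmod$. Put $\fu:=\fu(\fa)\subset\fc$, so that $\dim\fu=d$. Let $l\geq0$ be the least integer with $\fu_j=0$ for all $j>l$, and set $r:=l+2$.

\subsection{The normalization conditions}
Choose complements
\[
\fc_j=\fu_j\oplus\fw_j .
\]
There is a choice to make only for $0\leq j\leq l$. Let $\pr:\fc\to\fu$ be the projection along $\bigoplus\fw_j$, and let $\cP_j$ be the space of $\fw_0$-valued homogeneous polynomials of weight $j$ on $\Hei$. For a subspace $\fb\subset\fc_0$ complementary to $\fw_0$ and for $j\ge1$, define
\[
\delta_\fb:\fc_j\to\cP_j,\qquad \delta_\fb X:=\text{the projection of $X'$ to $\fw_0$ along $\fb$}.
\]
By Lemma \ref{lem:prol}, the kernel of $\delta_\fa$ on $\fc_j$ is $\fu_j$. For $1\leq j\leq r$ choose a complement $N_j$ to $\delta_\fa(\fc_j)$ in $\cP_j$. No further choices will be made.

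Let $\cU$ be the set of complements $\fb$ to $\fw_0$ in $\fc_0$ such that
\begin{equation}\label{eq:transv}
\delta_\fb\text{ induces an isomorphism }\fw_j\to\cP_j/N_j\qquad\text{for }1\leq j\leq r.
\end{equation}
It is an open subset of a Grassmannian, and it contains $\fa$. For $\fb\in\cU$ and $1\le j\le r$ we have
\begin{equation}\label{eq:s}
\fc_j=\fs_j(\fb)\oplus\fw_j,\qquad\text{where}\quad\fs_j(\fb):=\{X\in\fc_j\mid\delta_\fb X\in N_j\}.
\end{equation}
In particular, $\fs_j(\fb)=0$ for $j>l$. The required neighborhood of $\psi_0$ is
\[
\cO:=\{\psi\in\Re P^0\mid\fa(\psi)\in\cU\}.
\]

\subsection{Constructing the bundle of normal charts}
Let $\psi\in\cO$. Since $\fa(\psi)\oplus\fw_0=\fc_0$, the map
\[
\Re P^0\times\fw_0\to F,\qquad(\chi,e)\mapsto\iota(\chi)\cdot\exp e,
\]
is a local diffeomorphism at $(\psi,0)$. Let $\rho_\psi$ be the $\fw_0$-component of its local inverse. This is a germ of a function on $F$ at $\iota(\psi)$. Its differential along the fiber of $F$ vanishes on $\fa(\psi)$ and is the identity on $\fw_0$, so it is the projection onto $\fw_0$ along $\fa(\psi)$. For a chart $\varphi$ with $D\varphi(0)=\iota(\psi)$, define
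\[
E(\psi,\varphi):=\rho_\psi\circ D\varphi .
\]
This is a germ of a $\fw_0$-valued function on $\Hei$ vanishing at $0$. The construction rests on the following transformation rule.

\begin{lemma}\label{lem:key}
If $k\in\Gamma_j$ has leading term $X$, then
\[
E(\psi,\varphi\circ k)=E(\psi,\varphi)+\delta_{\fa(\psi)}X+O(j+1).
\]
\end{lemma}

\begin{proof}
Put $R(h,A):=\rho_\psi(D\varphi(h)\cdot\exp A)$ for $(h,A)$ near the origin of $\Hei\times\fc_0$. By \eqref{eq:chain},
\[
E(\psi,\varphi)(h)=R(h,0),\qquad E(\psi,\varphi\circ k)(h)=R\bigl(k(h),\log k'(h)\bigr).
\]
All coordinates of $k(h)-h$ are $O(j+1)$, and $\log k'=X'+O(j+1)$ by \eqref{eq:lead2}. Since $X'=O(j)$ and $2j\geq j+1$, Taylor's formula gives
\[
R\bigl(k(h),\log k'(h)\bigr)=R(h,0)+\partial_AR(0,0)\,X'(h)+O(j+1).
\]
Finally, $\partial_AR(0,0)$ is the projection onto $\fw_0$ along $\fa(\psi)$.
\end{proof}

Call a chart $\varphi$ \emph{normal at $\psi$} if $D\varphi(0)=\iota(\psi)$ and
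\[
E(\psi,\varphi)_{[j]}\in N_j\qquad\text{for }1\leq j\leq r.
\]
By Lemma \ref{lem:key} with $j=r+1$, this is a property of the $r$-jet of $\varphi$. Define
\[
B:=\{(\psi,[\varphi])\in\cO\times F^r\mid\varphi\text{ is normal at }\psi\}.
\]

Write $\varphi$ in the form \eqref{eq:coord} with $f=\iota(\psi)$. By Lemma \ref{lem:key}, the factors after $\exp X_j$ do not affect $E(\psi,\varphi)_{[j]}$, and the factor $\exp X_j$ contributes $\delta_{\fa(\psi)}X_j$. So $B$ is defined by the triangular system
\begin{equation}\label{eq:system}
\delta_{\fa(\psi)}X_j+S_j(\psi,X_1,\dots,X_{j-1})\in N_j,\qquad1\leq j\leq r,
\end{equation}
where $S_j:=E(\psi,\varphi_f\circ\exp X_1\circ\dots\circ\exp X_{j-1})_{[j]}$ is smooth. By \eqref{eq:transv}, the $j$th condition leaves the $\fu_j$-component of $X_j$ free, and it expresses the $\fw_j$-component as a smooth function of $\psi,X_1,\dots,X_{j-1}$ and $\pr X_j$. Thus $B$ is a submanifold of $\cO\times F^r$, and $(\psi,\pr X_1,\dots,\pr X_l)$ is a local trivialization of $B\to\cO$ with fiber $\fu_1\oplus\dots\oplus\fu_l$. By \eqref{eq:dim}, $\dim B=\dim\fu=d$.

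\subsection{Constructing the parallelism}
Since $r-2=l$, Lemma \ref{lem:theta} provides the forms $\theta_{-2},\dots,\theta_l$. Pull them back to $B$ and set
\[
\omega:=\pr\circ(\theta_{-2}+\dots+\theta_l):TB\to\fu.
\]
As $\dim B=\dim\fu$, to see that $\omega$ is an absolute parallelism it suffices to check that it is injective on each tangent space.

Suppose that $\omega$ vanishes on $(\dot\psi,\dot X_1,\dots,\dot X_r)\in TB$. By Lemma \ref{lem:theta}(a), the vector $\dot\psi$ is tangent to the fiber over $\cN$. By (b), $\theta_0=f^{-1}\dot f$ then lies in $\fa(\psi)$. It also lies in $\fw_0$, so it is zero. Hence $\dot\psi=0$, because $\iota$ is an immersion.

Now suppose that $\dot X_i=0$ for all $i<j$. Differentiating \eqref{eq:system} gives $\dot X_j\in\fs_j(\fa(\psi))$. We also have $\dot X_j\in\fw_j$. For $j\leq l$ this follows from (c), and for $j>l$ it holds because $\fw_j=\fc_j$. So $\dot X_j=0$ by \eqref{eq:s}. By induction on $j$, the tangent vector is zero.

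\subsection{Naturality and the bound on symmetries}
Let $\Phi$ be a weak equivalence between two structures as in the theorem, and use the same $\fw_j$ and $N_j$ for both. The action of $\Phi_\cN$ on frames commutes with $G$, and $\iota\circ\Phi_P=(\Phi_\cN)_*\circ\iota$. Hence
\[
\fa(\Phi_P\psi)=\fa(\psi),\qquad\rho_{\Phi_P\psi}\circ(\Phi_\cN)_*=\rho_\psi,\qquad E(\Phi_P\psi,\Phi_\cN\circ\varphi)=E(\psi,\varphi).
\]
Therefore $\Phi_P$ respects the sets $\cO$, and
\[
\Phi_B(\psi,[\varphi]):=(\Phi_P\psi,[\Phi_\cN\circ\varphi])
\]
is a diffeomorphism of the bundles $B$. It preserves $\omega$ by Lemma \ref{lem:theta}, and $\Phi\mapsto\Phi_B$ respects compositions and restrictions. In particular, the constructions made with different local leaf spaces agree on overlaps. This proves item (1).

For item (2), fix $b=(\psi_0,[\varphi])\in B$. Let $\xi$ be an infinitesimal symmetry defined near $p_0$, and let $\xi_\cN$ be its projection to $\cN$. The local flow of $\xi$ lifts to $B$. The generator $\xi_B$ of the lifted flow projects to $\xi$ and commutes with the vector fields $\omega^{-1}(Y)$, $Y\in\fu$. By the definition of the forms $\theta_j$,
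\[
\omega(\xi_B(b))=\sum_{j=-2}^l\pr\,(\varphi^*\xi_\cN)_{[j]},
\]
which is linear in $\xi$. If it is zero, then $\xi_B$ vanishes along the integral curves through $b$ of all the fields $\omega^{-1}(Y)$, and these fill a neighborhood of $b$. Since $B\to M$ is a submersion, $\xi$ then vanishes near $p_0$. So the germs of infinitesimal symmetries at $p_0$ embed linearly in $\fu$. A real-analytic vector field on a connected manifold is determined by its germ at one point, which gives the last assertion. \qed

\begin{remark}
The $j$th prolongation of $\fa(\psi)$ is the kernel of $\delta_{\fa(\psi)}$, so it is contained in $\fs_j(\fa(\psi))$. The regularity hypothesis of \cite{SZ} says that these two spaces coincide for $\psi$ near $\psi_0$. In that case the solutions $X_j$ of \eqref{eq:system} form an affine space modeled on the $j$th prolongation, as do the fibers at the $j$th level of the tower in \cite{SZ}. Our argument uses only $\fs_j(\fa(\psi))$, whose dimension is always constant on $\cO$.
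\end{remark}

\section{Equivalences of the parallelisms and recoverable structures}\label{sec:converse}

After one more open condition is imposed on $\cU$, the lifts $\Phi_B$ account for all local equivalences of the parallelisms. Replace $\cU$ by the set of those $\fb\in\cU$ for which
\begin{equation}\label{eq:extra}
X\in\fs_j(\fb)\ \text{ and }\ [X,\fn_{-1}]\subset\fw_{j-1}\quad\text{imply}\quad X=0\qquad(1\leq j\leq l).
\end{equation}
This set is open, since $\fs_j(\fb)$ depends continuously on $\fb$. It contains $\fa$, because $\fs_j(\fa)=\fu_j$, $[\fu_j,\fn_{-1}]\subset\fu_{j-1}$, and an element of $\fu_j$ is determined by its brackets with $\fn_{-1}$.

Following \cite{SZ}, call the symbol $(\Lambda_0,\fk_0)$ \emph{recoverable} if zero is the only linear map $\lambda:\Lambda_0\to\fk_0$ such that $\lambda(y)z=\lambda(z)y$ for all $y,z\in\Lambda_0$.

\begin{proposition}
Let $(B,\omega)$ and $(\widetilde B,\widetilde\omega)$ be constructed, with the same choices, from two structures as in Theorem \ref{thm:main}. Every local diffeomorphism $\Psi$ with $\Psi^*\widetilde\omega=\omega$ coincides near each point of its domain with the lift $\Phi_B$ of a weak equivalence $\Phi$. If the symbol is recoverable, then $\Phi$ is a CR diffeomorphism.
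\end{proposition}

\begin{proof}
We work near one point of $B$. By Lemma \ref{lem:theta}(a), the common kernel of $\theta_{-2}$ and $\theta_{-1}$ is the tangent bundle to the fibers of $B\to\cN$. The kernel of $\theta_{-2}$ is the preimage of $\cD$, and on it $\theta_{-1}$ is the projection to $\cD$ followed by $f^{-1}$. These two forms are components of $\omega$. So $\Psi$ covers a contactomorphism $\Phi_\cN$, and the points $(p,f)$ and $(\tilde p,\tilde f)$ under $b$ and $\Psi(b)$ satisfy $\tilde f=(\Phi_\cN)_*f$. It follows that $\widetilde\Lambda(\tilde p)=(\Phi_\cN)_*\Lambda(p)$. As $\Lambda$ and $\widetilde\Lambda$ are immersions, $\tilde p=\Phi(p)$ for a local diffeomorphism $\Phi$ covering $\Phi_\cN$. It preserves $\pi_*^{-1}\Lambda=H+\overline K$, so it is a weak equivalence.

Replacing $\Psi$ by $\Phi_B^{-1}\circ\Psi$, we may assume that $\Psi(\psi,[\varphi])=(\psi,[\varphi\circ k])$, where $\varphi$ is the representative \eqref{eq:coord} and $k\in\Gamma_1$ depends smoothly on the point of $B$. Suppose that $k$ takes values in $\Gamma_j$ for some $j\leq r$, and let $X$ be its leading term. Both charts are normal, so $X\in\fs_j(\fa(\psi))$ by Lemma \ref{lem:key}. If $j>l$, this gives $X=0$. If $j\leq l$, take $y\in\fn_{-1}$ and a curve in $B$ with velocity $\omega^{-1}(y)$. Along it $V(\varphi_s)=y+O(0)$, so \eqref{eq:lead2} and \eqref{eq:product} give
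\[
V(\varphi_s\circ k_s)=V(\varphi_s)-[X,y]+O(j).
\]
Since $\Psi$ preserves $\omega$, we get $[X,y]\in\fw_{j-1}$, and then $X=0$ by \eqref{eq:extra}. In both cases $k$ takes values in $\Gamma_{j+1}$. By induction it takes values in $\Gamma_{r+1}$, so $\Psi$ is the identity.

The last assertion is proved as in \cite[Proposition 2.6]{SZ}. Let $H'$ be the pullback by $\Phi$ of the second CR structure. By \eqref{eq:dLambda}, $K$ is the kernel of the complex-linear extension of $d\Lambda$ to $K\oplus\overline K$. Hence $H'$ has Levi kernel $K$, and $H'\oplus\overline K=H\oplus\overline K$. So $H'=\{X+\nu X\mid X\in H\}$ for a bundle map $\nu:H/K\to\overline K$. For sections $X$ and $Y$ of $H$, the bracket $[X+\nu X,Y+\nu Y]$ is a section of $H'$. Reducing it modulo $H+\overline K$ gives $\ad_{\nu X}Y=\ad_{\nu Y}X$. If the symbol is recoverable, then $\ad_{\nu X}=0$ for all $X$. Thus $\nu=0$ by $2$-nondegeneracy, and $H'=H$.
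\end{proof}

\end{document}
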